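\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\s}{\setminus}

\title{The active bijection for graphs on surfaces\\ and oriented delta-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The active bijection of Gioan and Las Vergnas matches the activity classes of orientations of an ordered graph, or oriented matroid, with its bases, and preserves active filtrations. We extend it to all oriented delta-matroids, even or not. These include the oriented orthogonal matroids, and arise from graphs on orientable surfaces and from skew-symmetric or positive semidefinite real matrices. We deduce an expansion of the interlace polynomial in terms of orientation activities. The extension cannot be pushed further among delta-matroids: one with signed circuits has activity preserving bijections, for all its minors and all orderings, only if it is oriented. For graphs on a closed surface, activity preserving bijections always exist if and only if the surface is orientable.
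\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the relation between orientations and bases when the ground set is linearly ordered. For a connected graph $G$, the relation shows in two expansions of the Tutte polynomial. One runs over spanning trees and counts their internally and externally active edges \cite{Tu}:
$$t(G;x,y)=\sum_{T}x^{|\Int(T)|}\,y^{|\Ext(T)|}.$$
The other runs over orientations \cite{LV}:
$$t(G;x,y)=\sum_{\vec G}\Bigl(\frac x2\Bigr)^{|O^*(\vec G)|}\Bigl(\frac y2\Bigr)^{|O(\vec G)|},$$
where $O(\vec G)$ and $O^*(\vec G)$ collect the smallest edges of directed cycles and of directed cocycles. Gioan and Las Vergnas explained this coincidence by the \emph{active bijection}. Their main theorem \cite[Theorem 4.9]{ABG} matches activity classes of orientations with spanning trees. The matching preserves the active edges and a finer invariant, the active filtration. They proved the same theorem for oriented matroids \cite{AB1,AB2b}.

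The first expansion has a counterpart for graphs on surfaces, where spanning trees become spanning quasi-trees \cite{CKS}, and more generally for delta-matroids \cite{Mo,MMN}. Here we determine when the second expansion and the bijection have counterparts too. A delta-matroid on $E$ has circuits which are subsets of $E\cup E^*$, where $E^*$ is a copy of $E$. We call it \emph{oriented} when its circuits are signed so as to satisfy elimination and orthogonality (Definition \ref{def:oriented}). Our results are the following.

\begin{itemize}
\item \emph{Extension.} For every ordered oriented delta-matroid, there is an explicit bijection between activity classes of orientations and bases which preserves active filtrations (Theorem \ref{th:main}). For graphs and oriented matroids it is the bijection of Gioan and Las Vergnas.
\item \emph{Converse.} If a delta-matroid with signed circuits has an activity preserving bijection for every minor and every ordering, then it is oriented (Theorem \ref{th:converse}).
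\item \emph{Surfaces.} On an orientable surface, the bijection matches activity classes with spanning quasi-trees (Theorem \ref{th:orientable}). Every non-orientable surface carries a graph for which no signing of the circuits gives activity preserving bijections for all orderings (Theorem \ref{th:nonorientable}).
\end{itemize}

Two features of matroids are lost. First, a circuit may mix elements of $E$ and $E^*$, so there is no longer a primal half and a dual half to be treated separately, and the fundamental graph of a basis need not be bipartite. Second, fundamental circuits may be missing when the delta-matroid is not even. In Section \ref{sec:filt} we deal with both by reading the active filtration of a basis as the value of a two-player game on its fundamental graph.

Section \ref{sec:levels} builds the bijection in three levels. The first level has two basic cases: fully optimal bases, as in \cite{ABG}, and orientations with no positive circuit. At the second level we orient the edges along the optimal moves of the game, and prove the main theorem. The third level refines the bijection to one between all orientations and all subsets, and expands the interlace polynomial. Section \ref{sec:converse} proves the converse, Section \ref{sec:surfaces} treats surfaces, and Section \ref{sec:example} works out an example on the torus.

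\paragraph{Notes on the scope of the results}
No representability is assumed, and the proofs do not use the theorems of \cite{ABG,AB1,AB2b}. In the even case, which contains graphs, oriented matroids and graphs on orientable surfaces, the bijection is canonical: it does not depend on a reference orientation. Otherwise it uses the reference orientation on one part of the ground set. Some such dependence is unavoidable. With one edge and no circuit there are two bases and two classes, and reversing the edge exchanges the classes while fixing the bases. The polynomial we expand is the interlace polynomial; we make no claim about the full Bollob\'as--Riordan polynomial.

\paragraph{Notes on the literature}
Oriented even delta-matroids, or oriented orthogonal matroids, are due to Wenzel \cite{We}, and their signed circuit axioms to Jin and Kim \cite{JK}. The oriented Lagrangian matroids of \cite{BBGW} are a different notion. The closest bijections we know are those of Baker, Ding and Kim \cite{BDK}, between bases and circuit reversal classes of a regular orthogonal matroid, in particular of a graph on an orientable surface. They are not designed to preserve activities. Gioan \cite{Gi} defined active partitions and activity classes for oriented matroid perspectives; our definitions for orientations extend his, and we borrow his word \emph{hybrid}. Quasi-tree activities that depend on a base point instead of an ordering are studied in \cite{PT}. Other borrowed ideas are credited where they are used.

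\section{Preliminaries}

\subsection{Delta-matroids}

Let $E$ be a finite set, $E^*=\{e^*\mid e\in E\}$ a disjoint copy, and $e^{**}=e$. We call members of $E$ \emph{edges} and members of $E\cup E^*$ \emph{elements}. For $u\in\{e,e^*\}$ we write $\bar u=e$, and we apply star and bar to sets as well. A set of elements is \emph{admissible} if it contains no pair $\{e,e^*\}$. It is a \emph{transversal} if moreover it has size $|E|$. We identify $A\subseteq E$ with the transversal $A\cup(E\s A)^*$.

We use Bouchet's description of delta-matroids as $2$-matroids \cite{Bo97,MMN}. A \emph{delta-matroid} $Z$ on $E$ is a family of admissible sets, the \emph{circuits}, such that:
\begin{itemize}
\item[(D1)] for every admissible $S$, the circuits contained in $S$ are the circuits of a matroid $Z[S]$ on $S$;
\item[(D2)] $|C\cap D^*|\neq1$ for all circuits $C,D$.
\end{itemize}
An admissible set containing no circuit is \emph{independent}, and a \emph{basis} is an independent transversal. $Z$ is \emph{even} if $|B\cap E|$ has the same parity for all bases $B$. With $\nu(T)$ the nullity of $Z[T]$, the \emph{interlace polynomial} is, up to a shift of the variable in \cite{BH},
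$$q(Z;x)=\sum_{T\text{ transversal}}(x-1)^{\nu(T)}.$$
A matroid $M$ gives an even delta-matroid, whose circuits are the circuits of $M$ and the sets $D^*$ for $D$ a cocircuit of $M$. Then $q(Z;x)=t(M;x,x)$.

For an independent set $A$, the \emph{minor} $Z/A$ is the delta-matroid on $E\s\bar A$ with $(Z/A)[S]=Z[S\cup A]/A$. Each of its circuits is $C\s A$ for a unique circuit $C$ of $Z$ disjoint from $A^*$.

Let $B$ be a basis. For an edge $e$, let $b_e$ be the element of $\{e,e^*\}$ in $B$, and $c_e$ the other one. For $H\subseteq E$ put $B_H=\{b_e\mid e\in H\}$. The edge $e$ is \emph{free} if $B-b_e+c_e$ is a basis, which never happens when $Z$ is even. If $e$ is not free, this set contains a unique circuit, the \emph{fundamental circuit} $C_e$. Two edges $e,f$ are \emph{neighbours} in the \emph{fundamental graph} of $B$ if $b_f\in C_e$ or $b_e\in C_f$. When both circuits exist, these two conditions are equivalent by (D2). Hence, whenever $e$ is not free,
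\begin{equation}\label{eq:fund}
C_e=\{c_e\}\cup\{b_f\mid f\text{ is a neighbour of }e\}.
\end{equation}

\subsection{Activities of bases and transversals}

Let $E$ be linearly ordered, and compare elements through their edges. An element $u$ is \emph{active} for a transversal $T$ if $u=\min C$ for a circuit $C$ with $C-u\subseteq T$. By (D2), the set $\Act(T)$ of active elements is admissible. For a basis, it consists of the $c_e$ such that $e$ is not free and has no smaller neighbour. For a basis of a matroid it is $\Ext(B)\cup\Int(B)^*$.

The \emph{interval} of a basis $B$ consists of the $2^{|\Act(B)|}$ transversals obtained by replacing $b_e$ with $c_e$ for some of the active elements $c_e$. The next lemma is known \cite{Mo,MMN}.

\begin{lemma}\label{lem:intervals}
The intervals of the bases partition the set of transversals. For $T$ in the interval of $B$ we have $\Act(T)=\Act(B)$ and $\nu(T)=|T\cap\Act(B)|$. Hence $q(Z;x)=\sum_Bx^{|\Act(B)|}$ and $\sum_B2^{|\Act(B)|}=2^{|E|}$.
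\end{lemma}

\begin{proof}
Let $v<u$ be active for $T$, through circuits $D$ and $C$ respectively. By (D2), $u^*\notin D$. If $u\in D$, we can eliminate $u$ between $D$ and $C$ while keeping $v$. So $v$ remains active when $u$ and $u^*$ are exchanged in $T$. The activity of elements not smaller than $u$ is unaffected. As the exchange is an involution, it preserves $\Act(T)$. Such exchanges therefore partition the transversals into cubes. Building $T$ from its greatest element downwards gives $\nu(T)=|T\cap\Act(T)|$, so each cube contains exactly one basis.
\end{proof}

\subsection{Some tools from oriented matroid theory}

We use the same letter for a signed set and its support. In a \emph{composition} of signed sets, each element takes its sign from the first term containing it. \emph{Vectors} and \emph{covectors} are compositions of signed circuits and of signed cocircuits. Signed sets $X,Y$ are \emph{orthogonal} if the products $X(u)Y(u)$ all vanish or take both signs. We need the following facts from \cite[Sections 3.2, 3.4, 3.6, 3.7, 7.1, 7.2]{OM}.
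\begin{itemize}
\item[(T1)] If $X,Y$ are signed circuits, $X(u)=-Y(u)\ne0$ and $v\in X\s Y$, then some signed circuit $W$ with $W^+\subseteq X^+\cup Y^+$ and $W^-\subseteq X^-\cup Y^-$ avoids $u$ and contains $v$.
\item[(T2)] A vector is a union of signed circuits that agree with it in sign, and it is orthogonal to every covector. Removing $A$ from a vector of $M$ gives a vector of $M/A$.
\item[(T3)] Give each circuit of a matroid two opposite signings. The result is an oriented matroid if every cocircuit has a signing orthogonal to all signed circuits. It is also one if (T1), without the condition on $v$, holds whenever $X\cup Y$ has nullity two.
\item[(T4)] An ordered oriented matroid has an extension of the same rank by one element $f$, the \emph{lexicographic extension}, in which every signed cocircuit $D$ extends to a signed cocircuit with sign $D(\min D)$ at $f$.
\end{itemize}

\subsection{Oriented delta-matroids -- Orientation activities}

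A delta-matroid is \emph{signed} if each circuit is given two opposite signings. Its minors inherit signings by restriction.

\begin{definition}\label{def:oriented}
A signed delta-matroid $Z$ is \emph{oriented} if:
\begin{itemize}
\item[(O1)] $Z[S]$ is an oriented matroid for every admissible set $S$;
\item[(O2)] for all signed circuits $X,Y$, the products $X(u)Y(u^*)$, $u\in E\cup E^*$, all vanish or take both signs.
\end{itemize}
\end{definition}

Both conditions pass to minors. They hold for the signed circuits of an oriented matroid together with its starred signed cocircuits, or with those of a quotient. Here are two further sources.

\begin{prop}\label{prop:sources}
\begin{enumerate}
\item[(i)] If $Z$ is even, then (O2) implies (O1). So the even oriented delta-matroids are the oriented orthogonal matroids of \cite{We,JK,BDK}.
\item[(ii)] Let $L\subseteq\mathbb R^{E\cup E^*}$ be a subspace such that, for $\xi\in L$, the products $\xi(e)\xi(e^*)$ all vanish whenever none is positive. Then the vectors of $L$ with minimal non-empty admissible support define an oriented delta-matroid.
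\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $T$ be a transversal, $D$ a cocircuit of $Z[T]$, and $K$ a basis of $Z[T]$ meeting $D$ in a single element, with edge $e$. Put $B=K\cup(T\s K)^*$. A circuit in $B$ would contain $u^*$ for some $u\in T\s K$, and would violate (D2) with the circuit in $K+u$. So $B$ is a basis of $Z$. By \eqref{eq:fund}, $T\cap C_e^*$ is the fundamental cocircuit of $b_e$ with respect to $K$, which is $D$. By (O2), the signing $u\mapsto C_e(u^*)$ of $D$ is orthogonal to all signed circuits in $T$. Now (T3) applies.

(ii) Conditions (D1) and (O1) are clear, and (D2) follows from (O2). Let $\xi,\eta\in L$ have admissible supports and $\xi(u)\eta(u^*)\ge0$ for all $u$. Then $\zeta=\xi-\eta$ has $\zeta(e)\zeta(e^*)=-\xi(e)\eta(e^*)-\xi(e^*)\eta(e)\le0$ for all $e$. So all the products vanish, which proves (O2).
\end{proof}

For a real $E\times E$ matrix $R$, the space $L=\{(\xi,R\xi)\}$ satisfies (ii) exactly when $R$ is \emph{column sufficient} \cite{CPV}. This is the case if $R+R^{\top}$ is positive semidefinite. The bases then index the non-singular principal submatrices of $R$.

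An \emph{orientation} is a map $\sigma:E\to\{+,-\}$, extended by $\sigma(e^*)=\sigma(e)$. The constant map $+$ is the \emph{reference orientation}. To \emph{reorient} by $\sigma$ is to multiply all signed circuits by $\sigma$; this preserves (O1) and (O2). A circuit is \emph{positive} for $\sigma$ if one of its signings agrees with $\sigma$, and $\sigma$ is \emph{acyclic} if no circuit is positive. The set of \emph{active elements} of $\sigma$ is
$$O(\sigma)=\{\min C\mid C\text{ is a positive circuit}\}.$$
For a digraph, it consists of the active edges and the starred dual-active edges. If $Z$ is oriented, (O2) and (T2) give two facts that we use repeatedly.
\begin{itemize}
\item[(P1)] The union of the positive circuits is admissible.
\item[(P2)] If $A$ is independent, and some signed circuit avoids $A^*$ and agrees with $\sigma$ outside $A$, then $Z/A$ has a positive circuit.
\end{itemize}

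\section{The active partition/filtration of an orientation and of a basis}\label{sec:filt}

In this section and the next, $Z$ is an oriented delta-matroid on a linearly ordered set $E$.

\subsection{Orientations -- Active minors and activity classes}

\begin{definition}
Let $\sigma$ be an orientation and $a$ an edge. Let $F_{\ge a}(\sigma)$, resp.\ $F_{>a}(\sigma)$, be the union of the positive circuits all of whose edges are $\ge a$, resp.\ $>a$. These nested admissible sets form the \emph{active filtration} of $\sigma$. Put
$$P_a(\sigma)=F_{\ge a}(\sigma)\s F_{>a}(\sigma).$$
The non-empty sets $P_a(\sigma)$ are the \emph{parts} of $\sigma$, and the edges occurring in no part are \emph{hybrid}. The \emph{active minor} $M_a(\sigma)$ is the oriented matroid $Z[F_{\ge a}(\sigma)]/F_{>a}(\sigma)$, reoriented by $\sigma$. The \emph{activity class} of $\sigma$ consists of the orientations obtained from $\sigma$ by reversing the edges of a union of parts.
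\end{definition}

The smallest elements of the parts are exactly the elements of $O(\sigma)$. That activity classes partition the orientations will follow from Theorem \ref{th:main}.

\subsection{Bases -- A game on the fundamental graph}

Fix a basis $B$. Two players take turns moving a token from an edge to a smaller neighbour. At a free edge, the player to move may instead declare a draw. A player with no option loses, and this happens at the edge of an active element. The winner wants this final edge to be large, and the loser wants it to be small. The next definition solves this game. It extends the single pass construction of \cite[Theorem 5.8]{ABG} beyond bipartite fundamental graphs.

\begin{definition}\label{def:game}
Treat the edges $e$ in increasing order.
\begin{itemize}
\item If $e$ has a smaller losing neighbour, then $e$ is \emph{winning}, and $\rho(e)$ is the maximum of $\rho$ over its smaller losing neighbours.
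\item If $e$ is not free and all its smaller neighbours are winning, then $e$ is \emph{losing}, and $\rho(e)$ is the minimum of $\rho$ over these neighbours. If there are none, then $e$ is a \emph{root} and $\rho(e)=e$.
\item In all other cases, $e$ is \emph{hybrid}.
\end{itemize}
If $e$ is neither hybrid nor a root, its \emph{parent} $m(e)$ is the smallest of the neighbours that attain the above maximum or minimum. Put $x_e=b_e$ if $e$ is winning and $x_e=c_e$ if $e$ is losing. The \emph{parts} of $B$ are the non-empty sets
$$P_a(B)=\{x_e\mid \rho(e)=a\}.$$
Its \emph{active filtration} consists of the sets $F_{\ge a}(B)$ and $F_{>a}(B)$, defined likewise by $\rho(e)\ge a$ and $\rho(e)>a$.
\end{definition}

Following parents from $e$ leads down to the root $\rho(e)$. So the smallest elements of the parts are the $x_a$ with $a$ a root, and these form $\Act(B)$.

\begin{lemma}\label{lem:game}
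Let $H$ be the set of hybrid edges of $B$.
\begin{enumerate}
\item[(i)] Every neighbour $j$ of a losing edge $i$ is winning, and $\rho(j)\ge\rho(i)$.
\item[(ii)] The parent of a winning, resp.\ losing, edge is the smallest of all its losing, resp.\ winning, neighbours with the same value of $\rho$.
\item[(iii)] For each set $F$ of the active filtration, $B\cap F$ is a basis of $Z[F]$. Its fundamental circuits are the $C_i$ with $i$ losing and $x_i\in F$.
\item[(iv)] $B_H$ is a basis of $Z/B_{E\s H}$ with no active element. If $Z$ is even, then $H=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use the rule for $i$ if $j<i$, and the rule for $j$ if $j>i$. Assertion (ii) holds because $m(e)<e$. By (i) and \eqref{eq:fund}, $C_i\subseteq (B\cap F)+c_i$ when $i$ is losing and $x_i\in F$, which gives (iii).

An edge that is not free and has no smaller hybrid neighbour is winning or losing. If $c_e$ were active for $B_H$ in $Z/B_{E\s H}$, then $e$ would be such an edge and yet lie in $H$. If $Z$ is even, the smallest edge of $H$ would give the same contradiction. This proves (iv).
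\end{proof}

\section{The three levels of the active bijection of an oriented delta-matroid}\label{sec:levels}

\subsection{The two basic cases -- Fully optimal bases and acyclic orientations}

Let $M$ be an oriented matroid on a linearly ordered set $P$ with smallest element $p$. A basis $K$ with $p\notin K$ is \emph{fully optimal} if every $v\ne p$ has the sign opposite to that of the smallest element in its fundamental circuit (if $v\notin K$) or fundamental cocircuit (if $v\in K$). The next lemma is the uniqueness half of the key theorem of \cite{AB1}. We include a proof, in the spirit of \cite{BSY}.

\begin{lemma}\label{lem:unique}
$M$ has at most one fully optimal basis.
\end{lemma}

\begin{proof}
Extend $M$ by $f$, and $M^*$ by $g$, as in (T4). Let $K$ be fully optimal. In the extended fundamental cocircuit of any $v\in K$, the elements $v$ and $f$ have opposite signs. By orthogonality, $K+f$ is a circuit $X$ with all signs positive. In the same way, $(P\s K)+g$ is a circuit $Y$ of the extension of $M^*$, positive except at $p$.

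Let $K'$ be another fully optimal basis, with circuits $X'$ and $Y'$, and let $v\in K\s K'$. Keeping $v$, eliminate $f$ between $X$ and $-X'$, and eliminate $g$ between $Y'$ and $-Y$. We obtain a circuit $V$ and a cocircuit $W$ of $M$ with
$$v\in V^+\subseteq K,\qquad V^-\subseteq K',\qquad v\in W^+\subseteq P\s K',\qquad W^-\subseteq P\s K.$$
They are not orthogonal, a contradiction.
\end{proof}

The second basic case does not occur in matroids. Its construction breaks ties by the reference orientation, as in \cite{BS} and \cite[Section 6.4]{ABG}.

\begin{definition}\label{def:tau}
Let $B$ be a basis of $Z$ with no active element. For an edge $e$, let $Z_e=Z/\{b_f\mid f>e\}$. Define an orientation $\tau_Z(B)$ by treating the edges in increasing order. The \emph{default} sign of $e$ is $+$ if $e\in B$ and $-$ if $e^*\in B$. Give $e$ its default sign, unless $Z_e$ would then have a positive circuit, in which case give it the other sign.
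\end{definition}

\begin{lemma}\label{lem:tau}
The orientation $\tau_Z(B)$ is acyclic, and the map $\tau_Z$ is injective.
\end{lemma}

\begin{proof}
We show by induction that the signs given to the edges $\le e$ are acyclic in $Z_e$. So assume that those of the edges $<e$ are acyclic in $Z_e/b_e$. By (P2):
\begin{equation}\label{eq:through}
\text{whichever sign $e$ is given, every positive circuit of $Z_e$ contains $c_e$.}
\end{equation}
Suppose that the two signs of $e$ give positive circuits $X$ and $Y$, each signed to agree with its orientation. They have opposite signs at $c_e$. No product $X(u)Y(u^*)$ is negative, so $X\cup Y$ is admissible by (O2). As $c_e$ is not active, $X$ has an element other than $c_e$, so $X\neq -Y$. Eliminating $c_e$ gives a positive circuit that contradicts \eqref{eq:through}. Hence at least one sign of $e$ is acyclic, and the rule chooses such a sign.

Now suppose $\tau_Z(B)=\tau_Z(B')$ with $B\ne B'$, and let $e$ be the greatest edge at which the two bases differ. They have the same minor $Z_e$. By \eqref{eq:through} for both bases, a positive circuit of $Z_e$ would contain $e$ and $e^*$, whichever sign $e$ is given. So there is none, and both bases give $e$ its default sign. But these default signs are opposite.
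\end{proof}

\subsection{The active bijection -- The active basis of an orientation}

Two elements $u,v$ of a signed circuit $X$ have \emph{the same direction} under $\sigma$ if $\sigma(u)X(u)=\sigma(v)X(v)$, and \emph{opposite directions} otherwise.

\begin{definition}\label{def:adapted}
Let $B$ be a basis with set of hybrid edges $H$. An orientation $\sigma$ is \emph{adapted} to $B$ if:
\begin{itemize}
\item[(A1)] for every winning edge $j$, the elements $x_j$ and $x_{m(j)}$ have the same direction in $C_{m(j)}$;
\item[(A2)] for every losing edge $i$ other than a root, $x_i$ and $x_{m(i)}$ have opposite directions in $C_i$;
\item[(A3)] the restriction of $\sigma$ to $H$ is $\tau_{Z/B_{E\s H}}(B_H)$.
\end{itemize}
\end{definition}

\begin{thm}\label{th:main}
Let $Z$ be an oriented delta-matroid on a linearly ordered set.
\begin{enumerate}
\item Every orientation $\sigma$ is adapted to exactly one basis, its \emph{active basis} $\alpha(\sigma)$.
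\item $\sigma$ and $\alpha(\sigma)$ have the same active filtration. In particular $\Act(\alpha(\sigma))=O(\sigma)$.
\item The map $\alpha$ is onto and its fibres are the activity classes. So these classes partition the orientations and are in bijection with the bases. The class of a basis $B$ has size $2^{|\Act(B)|}$.
\item For every part $P_a(\sigma)$, the set $\alpha(\sigma)\cap P_a(\sigma)$ is the fully optimal basis of $M_a(\sigma)$. If $Z$ is even, then no edge is hybrid, and this property determines $\alpha(\sigma)$.
\end{enumerate}
\end{thm}

By the last assertion, in the even case $\alpha(\sigma)$ depends only on the ordered delta-matroid reoriented by $\sigma$, and $\alpha$ commutes with the exchange of $e$ and $e^*$ for any set of edges. For a graph, each part lies in $E$ or in $E^*$. The active minors are then the cyclic-bipolar active minors of \cite{ABG} and the duals of the bipolar ones, so $\alpha$ is the map of \cite[Section 4.2]{ABG}. The same holds for oriented matroids and \cite{AB2b}.

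The main step of the proof is the following lemma.

\begin{lemma}\label{lem:main}
If $\sigma$ is adapted to $B$, then $F_{\ge a}(\sigma)=F_{\ge a}(B)$ for every edge $a$. Moreover, $B\cap P_a(B)$ is a fully optimal basis of $M_a(\sigma)$ for every root $a$.
\end{lemma}

\begin{proof}
From (A3) we only use that $\sigma$ is acyclic in $Z/B_{E\s H}$, by Lemma \ref{lem:tau}. So we may reorient and assume that $\sigma$ is constantly $+$. Write $P_a,F_{\ge a},F_{>a}$ for the sets defined by $B$, and $F$ for the union of its parts.

By Lemma \ref{lem:game}(iii), $B\cap F$ is a basis of the oriented matroid $Z[F]$. For $i$ losing, sign $C_i$ so that $x_i$ is positive. For $j$ winning, let $D_j$ be the fundamental cocircuit of $x_j$ in $Z[F]$, signed so that $x_j$ is positive. Its other elements are the $x_i$ with $i$ a losing neighbour of $j$, and $D_j(x_i)=-C_i(x_j)$. Conditions (A1) and (A2) become
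\begin{equation}\label{eq:signs}
C_{m(j)}(x_j)=+,\quad D_j(x_{m(j)})=-,\qquad\qquad D_{m(i)}(x_i)=+,\quad C_i(x_{m(i)})=-.
\end{equation}

\emph{Step 1: $F_{\ge a}\subseteq F_{\ge a}(\sigma)$.}
Compose the circuits $C_i$ with $i$ losing and $\rho(i)\ge a$, by decreasing $\rho(i)$ and, for equal values, by increasing $i$. They all lie in $F_{\ge a}$. For $i$ losing, $x_i$ occurs only in $C_i$. For $j$ winning with $\rho(j)\ge a$, the element $x_j$ first occurs in $C_{m(j)}$, by Lemma \ref{lem:game}(i) and (ii). By \eqref{eq:signs}, the composition is a positive vector with support $F_{\ge a}$. So $F_{\ge a}$ is a union of positive circuits, and its edges $e$ satisfy $e\ge\rho(e)\ge a$.

\emph{Step 2: every positive circuit $X$ lies in $F$.}
By Step 1 and (P1), $X\cup F$ is admissible. Suppose that $S=X\s F$ is non-empty. Then $\bar S\subseteq H$, and $S$ is a positive vector of $Z[S\cup F]/F$. Since $B\cap F$ spans $F$, this oriented matroid equals $Z[S\cup(B\cap F)]/(B\cap F)$. So some signed circuit of $Z$ lies in $S\cup(B\cap F)$ and has no negative element in $S$. By (P2), $Z/B_{E\s H}$ has a positive circuit, a contradiction.

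\emph{Step 3: $F_{\ge a}(\sigma)\subseteq F_{\ge a}$.}
Let $X$ be a positive circuit and $r$ the smallest value of $\rho$ on its edges. It is enough to show that $x_r\in X$. Indeed, if all edges of $X$ are $\ge a$, this gives $r\ge a$ and $X\subseteq F_{\ge r}\subseteq F_{\ge a}$.

Let $D$ be the composition of the $D_j$ with $j$ winning and $\rho(j)=r$, by increasing $j$. By Lemma \ref{lem:game}(i), $\rho\le r$ on the edges of $D$, so $X\cap D\subseteq P_r$. For $j$ winning, $x_j$ occurs only in $D_j$. For $i\ne r$ losing with $\rho(i)=r$, the element $x_i$ first occurs in $D_{m(i)}$. By \eqref{eq:signs}, $D$ is positive on all of $P_r-x_r$. As $X$ meets $P_r$ and is orthogonal to $D$, it contains $x_r$.

\emph{Step 4: full optimality.}
We now know that $M_a(\sigma)=Z[F_{\ge a}]/F_{>a}$. By Lemma \ref{lem:game}(iii), $B\cap P_a$ is a basis of this minor, with fundamental circuits $C_i\cap P_a$ and fundamental cocircuits $D_j\cap P_a$. It avoids the smallest element $x_a=c_a$. For any other $x_e\in P_a$, the smallest element of its fundamental circuit or cocircuit is $x_{m(e)}$, by Lemma \ref{lem:game}(ii). This element is negative there by \eqref{eq:signs}.
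\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $\sigma$ is adapted to $B$ and to $B'$. By Lemma \ref{lem:main}, these bases have the same parts and the same set $H$ of hybrid edges. By Lemmas \ref{lem:main} and \ref{lem:unique}, they have the same intersection with every part, so $B_{E\s H}=B'_{E\s H}$. Then $B_H=B'_H$ by (A3) and Lemma \ref{lem:tau}. So an orientation is adapted to at most one basis.

In an orientation adapted to $B$, the signs of the roots are arbitrary, the signs on $H$ are prescribed, and the sign of every other edge is prescribed relative to that of its parent. Hence exactly $2^{|\Act(B)|}$ orientations are adapted to $B$. They are obtained from any one of them by reversing unions of parts of $B$, so they form its activity class by Lemma \ref{lem:main}. These classes are disjoint, and by Lemma \ref{lem:intervals} their sizes add up to $2^{|E|}$. So they cover all orientations. This proves assertions 1 and 3. Assertions 2 and 4 follow from Lemmas \ref{lem:main} and \ref{lem:game}(iv).
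\end{proof}

\subsection{The refined active bijection -- Interlace polynomial in terms of orientation activities}

Split $O(\sigma)$ into $O^+(\sigma)$ and $O^-(\sigma)$ according to the sign of $\sigma$. As in \cite[Section 4.3]{ABG}, put
$$\widehat\alpha(\sigma)=\bigl(\alpha(\sigma)\s O^-(\sigma)^*\bigr)\cup O^-(\sigma).$$

\begin{thm}\label{th:refined}
The map $\widehat\alpha$ is a bijection from orientations to transversals, that is, to subsets of $E$. It sends activity classes onto intervals. For $T=\widehat\alpha(\sigma)$ we have
$$\Act(T)=O(\sigma),\qquad T\cap\Act(T)=O^-(\sigma),\qquad \nu(T)=|O^-(\sigma)|.$$
\end{thm}

\begin{proof}
When $\sigma$ runs through $\alpha^{-1}(B)$, the set $O^-(\sigma)$ runs once through the subsets of $\Act(B)$. So $\widehat\alpha(\sigma)$ runs once through the interval of $B$, and Lemma \ref{lem:intervals} applies.
\end{proof}

\begin{cor}\label{cor:expansion}
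For every ordered oriented delta-matroid,
$$q(Z;x+y)=\sum_\sigma x^{|O^+(\sigma)|}\,y^{|O^-(\sigma)|},\qquad\qquad q(Z;x)=\sum_\sigma\Bigl(\frac x2\Bigr)^{|O(\sigma)|}.$$
In particular, the number of acyclic orientations is $q(Z;0)$.
\end{cor}

\begin{proof}
The class of $B$ contributes $(x+y)^{|\Act(B)|}$ to the first sum. Apply Lemma \ref{lem:intervals} and specialize.
\end{proof}

\section{The converse -- Activities characterize oriented delta-matroids}\label{sec:converse}

The sets $O(\sigma)$ and $\Act(T)$ are defined in any ordered signed delta-matroid. Call a bijection $\varphi$ from orientations to transversals \emph{activity preserving} if $\Act(\varphi(\sigma))=O(\sigma)$ for all $\sigma$.

\begin{thm}\label{th:converse}
For a signed delta-matroid $Z$, the following are equivalent.
\begin{enumerate}
\item[(i)] $Z$ is oriented.
\item[(ii)] Every minor of $Z$, with every ordering, has an activity preserving bijection.
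\item[(iii)] In every minor of $Z$, with every ordering, each set $O(\sigma)$ equals $\Act(T)$ for some transversal $T$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{th:refined} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Assume (iii).

\emph{Step 1: (O2) holds.}
Otherwise there are signed circuits $X,Y$ with $X(u)Y(u^*)\ge0$ for all $u$, and $X(w)Y(w^*)>0$ for some $w$. The set $A=X\cap Y$ is independent, and $X\s A$ and $Y\s A$ are disjoint circuits of $Z/A$. By the sign condition, some orientation $\sigma$ makes both positive. If $\bar w$ is the smallest edge, then $O(\sigma)$ contains $w$ and $w^*$. This contradicts (iii), since every $\Act(T)$ is admissible. So (O2) holds, and hence (P1) holds in every minor.

\emph{Step 2: a property of small minors.}
Let $S$ be an admissible set of three or four elements in a minor, and assume that the circuits contained in $S$ are the sets $S-w$, $w\in S$. We claim that, for every $u\in S$ and every orientation,
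\begin{equation}\label{eq:small}
\text{if $S-u$ is positive, then some positive circuit contained in $S$ contains $u$.}
\end{equation}
Choose $v\in S-u$. Order the edges outside $\bar S$ first, then $\bar u$, then $\bar v$, then the others. Let $D$ be a circuit with smallest element $v$. Then $S\cap D^*\subseteq S-u-v$ has at most two elements. If it were non-empty, it would meet some $S-w$ in exactly one element, against (D2). So $D\subseteq S$, that is, $D=S-u$. Therefore, if $v\in\Act(T)$, then $S-u-v\subseteq T$, and the circuit $S-v$ shows that $u\in\Act(T)$.

Now let $S-u$ be positive for $\sigma$. Then $v\in O(\sigma)$, so $u\in O(\sigma)$ by (iii). A positive circuit with smallest element $u$ has its edges in $\bar S$, and it lies in $S$ by (P1). This proves \eqref{eq:small}.

\emph{Step 3: (O1) holds.}
We use the second criterion of (T3). Let $X,Y$ be signed circuits such that $N=X\cup Y$ is admissible of nullity two, and let $X(u)=-Y(u)\ne0$. The dual of $Z[N]$ is loopless of rank two, so the complements in $N$ of the circuits of $Z[N]$ partition $N$ into blocks. Two of the blocks are $X\s Y$ and $Y\s X$. If $S$ consists of three or four elements from distinct blocks, then $N\s S$ is independent and Step 2 applies to $S$ in $Z/(N\s S)$. There, $S-w$ is signed as the circuit of $Z[N]$ that avoids $w$.

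Let $W$ be a signed circuit of $Z[N]$ avoiding $u$. Take $x\in X\s Y$, $y\in Y\s X$ and $S=\{x,y,u\}$, and let $\sigma$ agree with $W$ on $S-u$. The circuit $\{x,u\}$ is positive only for $\sigma(u)=W(x)X(x)X(u)$, and $\{y,u\}$ only for $\sigma(u)=W(y)Y(y)Y(u)$. By \eqref{eq:small} these two values differ, so $W(x)X(x)=W(y)Y(y)$. As $x$ and $y$ are arbitrary, after negating $W$ if necessary, $W$ agrees with $X$ on $X\s Y$ and with $Y$ on $Y\s X$.

It remains to exclude an element $v\in X\cap Y\cap W$ with $X(v)=Y(v)=-W(v)$. Such an element lies in a fourth block. Take $S=\{x,y,u,v\}$, and let $\sigma$ agree with $W$ on $S-u$. The restrictions of $X$ and $Y$ to $S$ are positive for neither value of $\sigma(u)$. The only other circuit through $u$ in $S$ is $\{x,y,u\}$, which is positive for at most one value. This contradicts \eqref{eq:small}. So $W$ is obtained by eliminating $u$ between $X$ and $Y$, as required.
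\end{proof}

\section{Graphs on surfaces}\label{sec:surfaces}

Let $G$ be a graph with edge set $E$, cellularly embedded in a closed connected surface $\Sigma$, and let $E^*$ be the edge set of the dual graph $G^*$. An admissible set is a set of primal and dual edges with no crossing. It \emph{separates} if removing its closed edges disconnects $\Sigma$. The minimal separating admissible sets are the circuits of a delta-matroid $Z(G)$, which is even exactly when $\Sigma$ is orientable \cite{Bo89,CMNR}. For $A\subseteq E$, the nullity of the corresponding transversal is $bc(A)-1$, where $bc(A)$ counts the boundary components of a thickening of the spanning subgraph with edge set $A$. The bases are the \emph{spanning quasi-trees}, the sets $A$ with $bc(A)=1$.

\subsection{Orientable surfaces -- Activity classes and quasi-trees}

Let $\Sigma$ be oriented. Given an orientation of $G$, direct each $e^*$ from the right of $e$ to its left. A circuit cuts $\Sigma$ into two regions, and we sign its edges according to which region lies on their left in the reference orientation. A circuit is thus positive when all its edges have the same region on their left. On the sphere, the positive circuits are the directed cycles of $G$ and of $G^*$. That these signs make $Z(G)$ oriented is known \cite{BDK}; we recall why in the proof.

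\begin{thm}\label{th:orientable}
Let $G$ be an ordered graph cellularly embedded in an oriented surface. Then $\alpha$ gives a canonical bijection between activity classes of orientations and spanning quasi-trees, preserving active filtrations, and
$$\sum_{A\subseteq E}(x-1)^{bc(A)-1}=\sum_{\sigma}\Bigl(\frac x2\Bigr)^{|O(\sigma)|}.$$
\end{thm}

\begin{proof}
Let $L$ consist of the null-homologous sums $\xi=z+z'$ of a real $1$-cycle $z$ of $G$ and a real $1$-cycle $z'$ of $G^*$. The vectors of $L$ supported in an admissible set are the boundaries of linear combinations of the regions that it cuts out. So $L$ defines the signed circuits above. Since the intersection form is alternating, $\sum_e\xi(e)\xi(e^*)=[z]\cdot[z']=-[z]\cdot[z]=0$. By Proposition \ref{prop:sources}(ii), $Z(G)$ is oriented. Theorem \ref{th:main} and Corollary \ref{cor:expansion} now apply.
\end{proof}

\subsection{Non-orientable surfaces -- An obstruction}

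On a non-orientable surface there is no left and right, but one could hope that some other choice of signs works. The next theorem rules this out, and does so without passing to minors.

\begin{thm}\label{th:nonorientable}
Every closed non-orientable surface has a cellularly embedded graph $G$ such that, for every signing of the circuits of $Z(G)$, some ordering has no activity preserving bijection.
\end{thm}

\begin{proof}
Let $\Pi_1,\Pi_2,\Pi_3$ be the perfect matchings of $K_4$. Embed $K_4$ in the projective plane with the three $4$-cycles $Q_i=E\s \Pi_i$ as faces. Two disjoint cycles cannot both be non-zero in mod $2$ homology, so every circuit lies in $E$ or in $E^*$. The circuits in $E$ are $Q_1,Q_2,Q_3$. Those in $E^*$ come from the cocycles of $K_4$: they are $Q_1^*,Q_2^*,Q_3^*$ and the four sets $S_v^*$, where $S_v$ is the set of edges at the vertex $v$. Suppose that some signing has an activity preserving bijection for every ordering.

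Call three circuits a \emph{theta} if they are the only circuits in their union $N$, where $N$ lies in $E$ or in $E^*$, and their complements $N_1,N_2,N_3$ partition $N$. We claim:
\begin{equation}\label{eq:theta}
\text{any two circuits of a theta can be positive together, but all three cannot.}
\end{equation}
Take $u\in N_1$ and $w\in N_2$. Order the edges outside $\bar N$ first, then $\bar u$, then $\bar w$. Both $u$ and $w$ are active for $T$ exactly when $N-u-w\subseteq T$, which leaves four choices for $T$ on $\bar N$. So exactly four orientations of $\bar N$ make $u$ and $w$ active. These are the orientations for which $N\s N_1$ is positive together with $N\s N_2$ or with $N\s N_3$. Each alternative holds for at most two orientations of $\bar N$. So both occur, and never together. By symmetry, \eqref{eq:theta} follows.

Apply \eqref{eq:theta} to $Q_1,Q_2,Q_3$, and reorient so that $Q_1$ and $Q_2$ have constant sign. Then $Q_3$ has one sign on $\Pi_1$ and the other on $\Pi_2$. After reversing $\Pi_3$, each $Q_i$ has one sign on one of its matchings and the other sign on the other.

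The set $S_v$ meets $Q_i$ in one edge of each matching. If $S_v^*$ had opposite signs on these two edges, then $S_v^*$ and $Q_i$ could be positive together. With one of these edges ordered first, $O(\sigma)$ would not be admissible, which is impossible. So each $S_v^*$ has constant sign.

For each edge $vv'\in \Pi_3$, the circuits $S_v^*,S_{v'}^*,Q_3^*$ form a theta. By \eqref{eq:theta}, $Q_3^*$ has equal signs on the two edges of $Q_3$ at $v$, and this holds for every vertex $v$. So $Q_3^*$ has constant sign. Then all three circuits of such a theta are positive together, contradicting \eqref{eq:theta}.

For another non-orientable surface, add crosscaps away from $G\cup G^*$, and add a loop of $G$ through each to keep the embedding cellular. The circuits avoiding the new edges do not change. The same argument applies, with the new edges placed first in every ordering.
\end{proof}

\section{Detailed example on the torus}\label{sec:example}

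Let $G$ have one vertex on the torus $\mathbb R^2/\mathbb Z^2$ and four loops $1<2<3<4$, whose reference orientations have homology classes $(1,0)$, $(0,1)$, $(-1,-1)$, $(-1,-1)$. Its faces are two triangles and a digon. Up to sign, the signed circuits are
$$3-4,\qquad 1+2+3,\qquad 1+2+4,\qquad 1^*-2^*+3,\qquad 1^*-2^*+4,$$
$$1+2^*-3^*-4^*,\qquad 1^*-2-3^*-4^*.$$
The fundamental graph of the empty quasi-tree contains the triangle $123$. So no exchange of edges with their duals turns $Z(G)$ into a matroid.

Take the quasi-tree $14$, that is, the basis $\{1,2^*,3^*,4\}$. Its roots are $1$ and $3$, with $C_1=1^*-2^*+4$ and $C_3=3-4$. The edge $2$ is winning, with parent $1$. The edge $4$ is winning and has the two losing neighbours $1$ and $3$, so its parent is $3$. The parts are $\{1^*,2^*\}$ and $\{3,4\}$, and (A1) requires $\sigma(2)=-\sigma(1)$ and $\sigma(4)=-\sigma(3)$. The table gives the whole bijection, from which we read $q(Z(G);x)=2x^2+4x$.

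\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Quasi-tree & Losing edges & Active filtration & Activity class\\
\hline
$\emptyset$ & $1$ & $\emptyset\subset 1\,2^*3^*4^*$ & $\pm({+}{+}{-}{-})$\\
$12$ & $1$ & $\emptyset\subset 1^*2\,3^*4^*$ & $\pm({+}{-}{-}{-})$\\
$13$ & $1,4$ & $\emptyset\subset 1^*2^*3\,4$ & $\pm({+}{-}{+}{+})$\\
$23$ & $1,4$ & $\emptyset\subset 1234$ & $\pm({+}{+}{+}{+})$\\
$14$ & $1,3$ & $\emptyset\subset 34\subset 1^*2^*3\,4$ & $\pm({+}{-}{+}{-}),\ \pm({+}{-}{-}{+})$\\
$24$ & $1,3$ & $\emptyset\subset 34\subset 1234$ & $\pm({+}{+}{+}{-}),\ \pm({+}{+}{-}{+})$\\
\hline
\end{tabular}
\end{center}

\end{document}
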